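# Goeritz groups of open and twisted books: sharp twisting bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glue two copies of the orientable interval bundle over a nonorientable surface $F$ by the $k$-th power of the Dehn twist about $\partial F$. For $|k|\ge5$, Iguchi and Koda proved that the resulting Heegaard splitting has Goeritz group $\mathrm{MCG}(F)$ and is not induced by an open book. We find the exact ranges: the first conclusion holds for all $k\ne0$, and the second exactly when $|k|\ge2$. We also treat arbitrary monodromy. In particular, we compute the Goeritz group of every open book with connected binding and fractional Dehn twist coefficient of absolute value greater than $1$, and show that this bound is optimal. In every genus $g\ge3$ we obtain a strongly irreducible splitting whose isotopy subgroup is not finitely generated.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$. A Heegaard splitting of $M=H_1\cup_\Sigma H_2$ is written $(H_1,H_2)$. For a mapping class $\varphi$, let $\varphi H$ be the handlebody whose meridians are the $\varphi$-images of those of $H$. The group $\mathrm{MCG}(X)$ consists of the isotopy classes of all homeomorphisms of $X$, with the boundary not required to be fixed pointwise. Its orientation-preserving subgroup is $\mathrm{MCG}_+(X)$.

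The *Goeritz group* $\mathcal G\le\mathrm{MCG}_+(\Sigma)$ consists of the classes that extend over both handlebodies. Its *isotopy subgroup* is the kernel of $\mathcal G\to\mathrm{MCG}(M)$. The splitting is *strongly irreducible* if its Hempel distance is at least $2$.

Let $F$ be a compact connected surface with boundary and $\chi(F)=1-g$. The orientable $I$-bundle over $F$, with the fibres over $\partial F$ collapsed, is a handlebody $H$. We call the multicurve $\partial F\subset\Sigma$ a *binding* of $H$ with *base* $F$. Cutting $\Sigma$ along it gives the orientation double cover $S$ of $F$, whose components are the *pages*. The binding is *open* if $F$ is orientable (two pages), and *twisted* otherwise (one page). Lifting homeomorphisms of $F$ to orientation-preserving bundle maps defines
$$L:\mathrm{MCG}(F)\to\mathrm{MCG}_+(\Sigma).$$

A splitting is induced by an open (respectively twisted) book exactly when $H_1$ and $H_2$ have a common open (respectively twisted) binding [IK, §4].

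Let $b$ be a connected common binding, and let $\mathcal G_b$ be its stabilizer in $\mathcal G$. The fibrewise reflections of $H_1,H_2$ induce involutions $\iota_1,\iota_2$ of $S$. Following [IK], put
$$G(S,\iota_1,\iota_2)=\{\psi\in\mathrm{MCG}_+(S):\psi\text{ commutes with }\iota_1\text{ and }\iota_2\}.$$
The homeomorphism $\iota_1\iota_2$ fixes $\partial S$ pointwise. Let $\omega=\omega(b)$ be its fractional Dehn twist coefficient, defined in §2. For an open book this is, up to sign, the usual coefficient of the monodromy.

### Previous results

Goeritz groups are finite in distance at least $4$ [J1], and a preprint of Zou [Z] asserts this in distance $3$. For splittings induced by books, the best results I know are the following.

* Iguchi and Koda [IK, Theorem 5.1] treat $(H,\tau_b^kH)$, where $b$ is a connected twisted binding and $\tau_b$ is the Dehn twist. For $|k|\ge5$ they prove that $\mathcal G\cong\mathrm{MCG}(F)$ and that no open book induces the splitting. Its distance is $2$ for $|k|\ge2$, by Yoshizawa [Y].
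* For a twisted book with connected binding, $\mathcal G\cong G(S,\iota_1,\iota_2)$ if the projections of the two meridian sets to the curve graph of $S$ are more than $10$ apart [IK, Theorem 5.3].
* For an open book, Johnson [J2] determines the isotopy subgroup when the monodromy has displacement greater than $12-4\chi(F)$ in a complex of arcs and curves. Johnson and Rubinstein [JR] obtain strong irreducibility from displacement at least $15$ in the arc complex.
* Sekino [S] computes the binding-preserving subgroup for any open book. He computes the full Goeritz group of $(H,\tau_b^kH)$, $k\ne0$, when $F$ is the one-holed torus.

### New results

**Theorem A.** *Let $F$ be a compact connected surface, orientable or not, with connected boundary $b$ and $\chi(F)=1-g<0$. Consider the splitting $(H,\tau_b^kH)$.*

1. *The map $L$ is an isomorphism onto $\mathcal G$ if and only if $k\ne0$. For these $k$ the distance is $2$.*
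2. *If $F$ is nonorientable, the splitting is induced by an open book if and only if $|k|\le1$.*
3. *The isotopy subgroup is trivial if $|k|\ge2$. It is free of infinite rank if $|k|=1$ and $g\ge3$.*

Parts 1 and 2 are the optimal form of [IK, Theorem 5.1]. For $|k|=1$, Proposition 5.1 lists the bindings of all open books inducing the splitting.

Iguchi [I] proved that the space of Heegaard splittings has finitely generated fundamental group for strongly irreducible splittings of hyperbolic or spherical manifolds. That group surjects onto the isotopy subgroup [JM]. So part 3 shows that his theorem does not extend to all irreducible manifolds.

**Theorem B.** *Let $b$ be a connected common binding of an arbitrary splitting $(H_1,H_2)$.*

1. *If $|\omega|>1$, the splitting is strongly irreducible, and every common open binding equals $b$. In particular, if $b$ is twisted, no open book induces the splitting.*
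2. *If $b$ is open with monodromy $\phi$ and $|\omega|>1$, then*
$$\mathcal G=\mathcal G_b\cong\{\psi\in\mathrm{MCG}(F):\psi\phi\psi^{-1}=\phi^{\deg\psi}\}.$$
3. *If $b$ is twisted and $|\omega|>2$, then no common binding crosses $b$, and $\mathcal G_b\cong G(S,\iota_1,\iota_2)$ has index at most $3g-3$ in $\mathcal G$.*
4. *For all but finitely many $k$, the Goeritz group of $(H_1,\tau_b^kH_2)$ is isomorphic to $G(S,\iota_1,\iota_2)$.*

There is no hypothesis on displacement or Nielsen–Thurston type, and the twisting bounds do not depend on the genus. Section 7 shows that parts 1 and 2 fail at $|\omega|=1$, and that no lower bound on $|\omega|$ forces the index in part 3 to be $1$. I do not know whether the constant $2$ in part 3 is optimal.

We also lower the constant in [IK, Theorem 5.3(2)].

**Proposition C.** *Let $b$ be a connected common twisted binding, with $g\ge3$. If the projections of the two meridian sets to the curve graph of $S$ are more than $4$ apart, then $\mathcal G\cong G(S,\iota_1,\iota_2)$.*

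Two ideas come from [IK]: bounding how much a second binding twists about $b$, and moving such a binding by a pseudo-Anosov symmetry. We replace their count of seams by an exact statement about cyclic orders (Lemma 2.2), whose equality cases can be analysed.

## 2. Twisting about a binding

Let $b$ be a connected binding of $H$ with base $F$, and put $\Gamma=\pi_1F=\pi_1H$. The fundamental group of a page of any binding injects into $\Gamma$ with index at most $2$. In particular, every binding crosses every meridian.

The boundary $\widehat\Sigma$ of the universal cover of $H$ consists of two *sheets* $\widetilde F_\pm$. These are copies of $\widetilde F$, glued along their boundary *lines*. The group $\Gamma$ is transitive on the lines. An element of $\Gamma$ exchanges the sheets exactly when it reverses the orientation of $\widetilde F$.

Fix a hyperbolic metric on $\Sigma$ and make all curves geodesic. Choose an oriented lift $\tilde b\subset\mathbb H^2$. Let $R_+$ and $R_-$ be the components of the complement of the preimage of $b$ lying immediately to its left and right. Let $X_\pm$ be the set of boundary geodesics of $R_\pm$ other than $\tilde b$. The direction of $\tilde b$ orders each $X_\pm$ linearly. We write $x\mapsto x+1$ for the action of the positive generator of the stabilizer of $\tilde b$.

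The covering $\mathbb H^2\to\widehat\Sigma$ maps the closures of $R_\pm$ homeomorphically onto the two sheets, which we label accordingly. Define
$$f=f_H:X_+\to X_-$$
by requiring $x$ and $f(x)$ to cover the same line. This is an order-preserving bijection commuting with $+1$, and it depends only on $(H,b)$. It is induced by the lift of the fibrewise reflection that fixes $\tilde b$.

Choose the handedness of Dehn twists so that a lift of $\tau_b$ acts trivially on $X_+$ and by $+1$ on $X_-$. Then
$$f_{\tau_b^kH}=f_H+k.\tag{1}$$

If $b$ is a common binding of $H_1,H_2$, put $f_j=f_{H_j}$ and $h=f_1^{-1}f_2$. We define $\omega$ as the translation number of $h$:
$$\omega=\lim_{N\to\infty}m_N/N,\qquad\text{where }m_N\in\mathbb Z\text{ and }\ x+m_N\le h^N(x)<x+m_N+1 .$$
This is the standard description of the fractional Dehn twist coefficient of $\iota_1\iota_2$; see [ItK].

**Lemma 2.1.**

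(a) *The number $\omega$ is invariant under orientation-preserving homeomorphisms of $\Sigma$. Exchanging $H_1$ and $H_2$ negates it. Replacing $H_2$ by $\tau_b^kH_2$ adds $k$.*

(b) *If $f_2(x)\le f_1(x)+m$ for some $x$ and some integer $m$, then $\omega\le m$.*

(c) *If $a\ne b$ is a curve disjoint from $b$, replacing $H_2$ by $\tau_a^kH_2$ changes $\omega$ by at most $2$.*

*Proof.* Reversing $\tilde b$ replaces $h$ by $f_1f_2^{-1}$ and the generator by its inverse, so $\omega$ does not depend on the direction of $\tilde b$. The rest of (a) follows from the definition and (1). In (b), iteration gives $h^N(x)\le x+Nm$.

For (c), let $\sigma$ be the lift of $\tau_a^k$ that is the identity near $\tilde b$. It fixes a point at infinity strictly on each side of $\tilde b$, together with all translates of that point. Hence $x-1\le\sigma(x)\le x+1$ on $X_\pm$. So the new map $\sigma f_2\sigma^{-1}$ lies between $f_2-2$ and $f_2+2$. ∎

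Consider a point where a closed geodesic crosses $b$, and lift it to $\tilde b$. The lifted geodesic leaves $R_+$ through some $x\in X_+$ and leaves $R_-$ through some $y\in X_-$. We call $(x,y)$ the *type* of the crossing. It is defined up to adding the same integer to both entries.

**Lemma 2.2 (zigzag lemma).** *Let $\gamma$ be a closed geodesic, not necessarily simple, that crosses $b$. Suppose $\gamma$ is freely homotopic in $H$ to $b^r$ for some $r\in\mathbb Z$, possibly $0$. Then $\gamma$ has a crossing with $f(x)\le y$ and a crossing with $y\le f(x)$.*

*Proof.* Give the interior of $F$ a complete hyperbolic metric of finite area. The lines of $\widehat\Sigma$ then correspond, in their cyclic order, to the parabolic fixed points of $\Gamma$ on the circle at infinity.

Lift $\gamma$ to a bi-infinite path in $\widehat\Sigma$, and let $p_i$, $i\in\mathbb Z$, be the successive lines it crosses. We have $p_i\ne p_{i+1}$ because $\gamma$ is geodesic. Also $p_{i+N}=\beta p_i$ for some $N\ge1$ and some conjugate $\beta$ of $b^r$.

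At the crossing with $p_i$, let $q_\pm\in\{p_{i-1},p_{i+1}\}$ be the line reached through $\widetilde F_\pm$. For a suitable orientation of the circle,
$$y<f(x)\iff(p_i,q_-,q_+)\text{ is positively ordered},$$
and similarly $y>f(x)$ corresponds to negative order. When $p_i$ is the image of $\tilde b$, this is the definition of $f$. It follows on all lines by transitivity, since an element of $\Gamma$ reverses the circle exactly when it exchanges the sheets.

Suppose the lemma fails. Then all triples $(p_i,q_-,q_+)$ consist of distinct points and have the same orientation. The path alternates between the sheets, so the orientation of $(p_{i-1},p_i,p_{i+1})$ alternates with $i$. Equivalently, $\{p_i,p_{i+1}\}$ separates $p_{i-1}$ from $p_{i+2}$ for every $i$.

Let $I_i$ be the open arc with endpoints $p_i,p_{i+1}$ that contains $p_{i+2}$. Since $I_{i+1}$ does not contain $p_i$, we have $I_{i+1}\subset I_i$. Therefore $\overline{I_{i+2}}\subset I_i$, and
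$$\beta^2(\overline{I_0})=\overline{I_{2N}}\subset I_0 .$$
So $\beta^2$ is nontrivial and has a fixed point in $I_0$ and another in the complementary arc. But $\beta^2$ is trivial or parabolic, a contradiction. ∎

Now let $c$ be a multicurve crossing $b$ in $n>0$ points. Number its lifted crossings in order along $\tilde b$, and let $(x_i,y_i)$ be their types. The lifts of $c$ are disjoint, so
$$x_i\le x_{i+1},\qquad y_i\le y_{i+1},\qquad x_{i+n}=x_i+1,\qquad y_{i+n}=y_i+1.\tag{2}$$
The *edge* $e_i$ is the arc of $b$ between crossings $i$ and $i+1$. It depends only on $i$ modulo $n$.

**Lemma 2.3.** *If $c$ is a binding of $H$, then each page $P$ of $c$ contains edges $e_i,e_j$, possibly equal, with*
$$f(x_i)\le y_{i+1},\qquad y_j\le f(x_{j+1}).$$

*Proof.* Since $\pi_1P$ has index at most $2$ in $\Gamma$, some closed geodesic $\gamma$ in the closure of $P$ is homotopic in $H$ to $b^2$. It is not a multiple of $b$, because $b$ crosses $c$. Nor is it disjoint from $b$: it would then be nonperipheral in $S$, and so would project to a nonperipheral loop of $F$. Hence $\gamma$ crosses $b$.

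Each crossing of $\gamma$ lies on a closed edge $e_l$ of $P$. As $\gamma$ does not cross $c$, its type satisfies $x_l\le x\le x_{l+1}$ and $y_l\le y\le y_{l+1}$. Apply Lemma 2.2. ∎

The set $X_-/\mathbb Z$ is the set of $\Gamma$-orbits of ordered pairs of distinct lines. Equivalently, it is the set of homotopy classes of oriented essential arcs of $F$. We call the $2n$ classes $[f(x_i)],[y_i]$, for $i$ modulo $n$, the *labels* of $c$.

**Lemma 2.4.** *At most $n$ labels can be equal. If $n$ of them are equal, the other $n$ are also equal to each other.*

*Proof.* The labels are the projections to $F$ of the $n$ arcs of $c\setminus b$, each taken with both orientations. So it suffices to show that no class equals its reverse. An element of $\Gamma$ exchanging two lines would have a square fixing two distinct cusps. It would therefore have order $2$, which is impossible in a free group. ∎

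## 3. Auxiliary facts

For an essential simple arc $\alpha\subset F$, let $m_\alpha$ be the boundary of the vertical disk over $\alpha$. We call $m_\alpha$ a *vertical meridian*. It crosses a collar of $b$ in two arcs.

Let $c(\alpha,r)$ be the multicurve obtained by replacing these two arcs with arcs that make $r$ half-turns. Choose the sign so that
$$\tau_b\,c(\alpha,r)=c(\alpha,r+2).$$
The types of $c(\alpha,r)$ satisfy $y_i=f(x_{i+r})$, and the $x_i$ are strictly increasing. Let $F_\alpha$ be the surface obtained by cutting $F$ along $\alpha$ and regluing with a flip.

**Lemma 3.1.**

(a) *Suppose $c$ crosses $b$ twice, every component of $c$ crosses $b$, and $y_i=f(x_{i+r})$ for all $i$. Then $c=c(\alpha,r)$ for some $\alpha$. In particular, a meridian crossing $b$ twice is vertical.*

(b) *Both $c(\alpha,\pm1)$ are bindings of $H$ with base $F_\alpha$, and $m_\alpha$ is vertical for them. They are obtained from $b$ by the two half twists along $m_\alpha$.*

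*Proof.* (a) By hypothesis, the covering involution of $S$ permutes the homotopy classes of the two arcs of $c$. It cannot preserve either class: it exchanges the two boundary circles of $S$, so the projected arc would equal its reverse. Hence it exchanges the two classes.

In a metric lifted from $F$, their geodesic representatives are disjoint and are exchanged by the involution. So they cover a simple arc $\alpha$. Thus $c$ agrees with $m_\alpha$ outside the collar, and the types determine the number of half-turns inside it.

A meridian crossing $b$ twice lifts to a closed curve in $\widehat\Sigma$ crossing two lines. It therefore has $y_i=f(x_i)$.

(b) Write the part of $H$ over a neighbourhood of $\alpha$ as $D\times[0,1]$, where $D$ is a round disk fibred by parallel chords. Rotate the fibration of $D\times\{s\}$ through the angle $\pm\pi s$. Rotation through $\pi$ preserves the fibration and reverses its base, so we obtain a bundle structure over $F_\alpha$.

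Its binding is $b$ half-twisted along $m_\alpha$. The two choices give the two smoothings of $b\cup m_\alpha$ that turn the same way at both intersection points. These smoothings are also the half twists of $m_\alpha$ along $b$, namely $c(\alpha,\pm1)$. ∎

**Lemma 3.2.** *Let $c$ be an open binding of $H$. No proper submulticurve of $c$ is a binding. If $c$ does not cross the connected binding $b$, then $c=b$.*

*Proof.* Let $P$ be a page of $c$, so that $\chi(P)<0$. Every proper union of boundary circles of $P$ misses an essential arc of $P$. So does every essential nonperipheral simple closed curve in $P$. The vertical meridian over such an arc shows that none of these is a binding. ∎

We use the Dehn–Nielsen–Baer theorem in the following form [ZVC, Chapter 5]. For a compact connected surface with $\chi<0$, orientable or not, $\mathrm{MCG}$ is isomorphic to the group of outer automorphisms of $\pi_1$ preserving the set of boundary classes up to inversion.

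The next lemma is essentially contained in [IK] and [S]. We include a proof.

**Lemma 3.3.** *The map $L$ is injective, and its image consists of all classes that extend over $H$ and fix $b$. If $b$ is a common binding of $H_1,H_2$, then $\mathcal G_b\cong G(S,\iota_1,\iota_2)$.*

*Proof.* The action of $L(\psi)$ on $\Gamma$ determines $\psi$, so $L$ is injective.

Suppose $\varphi$ extends over $H$ and fixes $b$. After composing with an element of the image of $L$, we may assume that a lift of $\varphi$ to $\widehat\Sigma$ commutes with $\Gamma$. This lift preserves each line and its direction, and hence each sheet. So $\varphi$ is isotopic to the identity on each page, and $\varphi=\tau_b^m$ for some $m$. Since $\varphi H=H$, equation (1) gives $m=0$.

Cutting along $b$ has kernel $\langle\tau_b\rangle$. It therefore embeds the image of $L$ in the centralizer of the covering involution $\iota$ in $\mathrm{MCG}_+(S)$. We claim this embedding is onto. That is clear if $F$ is orientable.

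Otherwise, $\Gamma$ is the preimage in $\mathrm{Aut}(\pi_1S)$ of $\langle\iota_*\rangle\le\mathrm{Out}(\pi_1S)$. If $\psi$ commutes with $\iota$, then $\psi_*$ extends to an automorphism of $\Gamma$ preserving the boundary class up to inversion. This automorphism is induced by a homeomorphism of $F$, one of whose lifts is isotopic to $\psi$. The claim follows.

Thus $\mathcal G_b$ embeds in $G(S,\iota_1,\iota_2)$. Conversely, an element of the latter group comes from classes $\psi_j$ extending over $H_j$, with $\psi_1=\tau_b^m\psi_2$. Then $\psi_1$ carries $(H_1,H_2)$ to $(H_1,\tau_b^mH_2)$. Lemma 2.1(a) gives $\omega=\omega+m$, so $\psi_1=\psi_2\in\mathcal G_b$. ∎

**Lemma 3.4.** *Suppose $F$ is not the one-holed Klein bottle. There is $\Psi$ in the image of $L$ such that $i(\Psi^N\gamma,\delta)\to\infty$ whenever the multicurves $\gamma,\delta$ meet a common page in essential arcs or nonperipheral curves.*

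*Proof.* It suffices to choose $\Psi$ to be pseudo-Anosov on each page. This is standard for orientable $F$.

Otherwise $g\ge3$, and the closed surface $\overline F$ obtained by capping $F$ is hyperbolic. As in Kra's construction [K], push the cap around a filling loop, and let $\Psi$ be the lift. Suppose $\Psi|_S$ is periodic or reducible. Canonical reduction systems are invariant under $\iota$, so in either case a power of the push preserves an essential nonperipheral simple curve of $F$. A power of the filling loop can then be homotoped off this curve in $\overline F$, which is impossible. ∎

## 4. Arbitrary monodromy

Let $b$ be a connected common binding of $H_1,H_2$. We first derive three chains of inequalities from (2).

*Disjoint meridians.* Suppose $m_1,m_2$ are disjoint or equal meridians of $H_1,H_2$, and put $c=m_1\cup m_2$. Lemma 2.2 gives indices with $f_2(x_i)\le y_i$ and $y_j\le f_1(x_j)$. Taking $j\le i<j+n$, we get
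$$f_2(x_j)\le f_2(x_i)\le y_i\le y_{j+n}\le f_1(x_j)+1.\tag{3}$$

*A common binding $c$ crossing $b$.* Lemma 2.3, applied to $H_2$ and to $H_1$, gives edges with $f_2(x_i)\le y_{i+1}$ and $y_j\le f_1(x_{j+1})$. If $e_i\ne e_j$, take $j<i<j+n$. Then
$$f_2(x_{j+1})\le f_2(x_i)\le y_{i+1}\le y_{j+n}\le f_1(x_{j+1})+1.\tag{4}$$
If $e_i=e_j$, take $i=j+n$. Then
$$f_2(x_{j+1})\le f_2(x_{j+n})\le y_{j+n+1}\le y_{j+2n}\le f_1(x_{j+1})+2.\tag{5}$$
If $c$ is open, we can choose the two edges in different pages, so (4) always holds.

**Proof of Theorem B.** In parts 1–3 we may assume $\omega>0$, by exchanging the handlebodies.

*Part 1.* By Lemma 2.1(b), both (3) and (4) are impossible. So the splitting is strongly irreducible, and no common open binding crosses $b$. Apply Lemma 3.2.

*Part 2.* The group $\mathcal G$ permutes the common open bindings, so $\mathcal G=\mathcal G_b$. By Lemma 3.3 this is $G(S,\iota_1,\iota_2)$.

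The centralizer of $\iota_1$ is $\mathrm{MCG}(F)$, with the orientation-reversing classes exchanging the pages. The map $\iota_1\iota_2$ restricts to $\phi$ on one page and to $\phi^{-1}$ on the other, the pages being identified by $\iota_1$. So commuting with it is exactly the stated condition.

*Part 3.* Both (4) and (5) are impossible, so no common binding crosses $b$. The $\mathcal G$-orbit of $b$ therefore consists of pairwise disjoint curves, and has at most $3g-3$ elements. Apply Lemma 3.3.

*Part 4.* The open case follows from part 2, so let $b$ be twisted. Write $\omega_k$ for coefficients computed in $(H_1,\tau_b^kH_2)$. Suppose that $|\omega_0(b)+k|>4$ and that the Goeritz group of this splitting moves $b$ to $b'\ne b$.

By part 3, $b'$ is disjoint from $b$, so it is also a common binding of $(H_1,H_2)$. Lemma 2.1 gives $\omega_k(b')=\omega_0(b)+k$ and
$$|\omega_0(b)+k-\omega_0(b')|\le2.$$
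In particular $|\omega_0(b')|>2$. By part 3, the connected common twisted bindings of $(H_1,H_2)$ with this property are pairwise disjoint, so there are finitely many. Each satisfies the displayed inequality for at most five values of $k$.

Thus the Goeritz group fixes $b$ for all but finitely many $k$. Twisting about $b$ does not change the class of $\iota_2$ in $\mathrm{MCG}(S)$, so Lemma 3.3 finishes the proof. ∎

**Proof of Proposition C.** Suppose $\mathcal G$ moves $b$ to $b'\ne b$. Apply Lemma 3.4 to the binding $b'$ of $H_j$ and one of its vertical meridians. This gives a meridian $m_j$ of $H_j$ with $i(m_j,b')=2$ and $i(m_j,b)\ge3$. Some arc of $m_j\cap S$ then misses $b'$.

Disjoint essential arcs or curves have projections within distance $2$ in the curve graph [MM, Lemma 2.2]. Comparing both arcs with one component of $b'\cap S$, we find that the projected meridian sets are at most $4$ apart. This contradicts the hypothesis. Hence $\mathcal G=\mathcal G_b$, and Lemma 3.3 applies. ∎

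## 5. Proof of Theorem A, parts 1 and 2

Call an essential simple arc $\alpha$ *orienting* if $F_\alpha$ is orientable. For nonorientable $F$, this means that $F$ cut along $\alpha$ is orientable. Such an arc exists, because $F$ is an orientable surface with one band attached.

If $k=0$, the twist about a meridian lies in $\mathcal G$ and moves $b$, so $L$ is not onto. For an orienting arc $\alpha$, the multicurve $c(\alpha,1)$ is a common open binding. This settles $k=0$.

The map $\tau_b^k$ carries $(H,\tau_b^{-k}H)$ to $(\tau_b^kH,H)$, so from now on we assume $k\ge1$. Then $f_2=f_1+k$ and $\omega=k$. Every orientation-preserving class fixing $b$ commutes with $\tau_b$. By Lemma 3.3, $L$ is therefore an isomorphism onto $\mathcal G_b$.

### The distance

For $k\ge2$, Theorem B gives strong irreducibility. If $k=1$ and the distance is at most $1$, all terms of (3) are equal. Then $i\ne j$, because $y_j<y_{j+n}$, and
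$$f_2(x_j)=\dots=f_2(x_i)=y_i=\dots=y_{j+n}.$$
This gives $n+2$ equal labels, contrary to Lemma 2.4.

For the upper bound, take a nonseparating arc $\alpha\subset F$ and a homotopically nontrivial simple closed curve disjoint from it. A lift of this curve misses both $m_\alpha$ and $\tau_b^km_\alpha$. So the distance is $2$.

### The open bindings

For $k\ge2$, Theorem B shows that there is no common open binding other than possibly $b$. The next proposition treats $k=1$ and completes part 2.

**Proposition 5.1.** *The common open bindings of $(H,\tau_bH)$ are exactly the multicurves $c(\alpha,1)$ with $\alpha$ orienting, together with $b$ if $F$ is orientable.*

*Proof.* By Lemma 3.1, $c(\alpha,1)=\tau_b\,c(\alpha,-1)$ is a binding of both handlebodies. It is open exactly when $\alpha$ is orienting.

Conversely, let $c\ne b$ be a common open binding. By Lemma 3.2 it crosses $b$, and all terms of (4) must be equal. Renumber so that $j=0$ and $i=p$, where $0<p<n$. Then
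$$f_2(x_1)=\dots=f_2(x_p)=y_{p+1}=\dots=y_n=:z.$$
These give $n$ equal labels. The other labels are represented by
$$f_2(x_{p+1}),\dots,f_2(x_n),\ y_{n+1},\dots,y_{n+p},$$
all of which lie between $z$ and $z+1$. By Lemma 2.4 they belong to one class, different from that of $z$. So they all equal a single element $z'$ with $z<z'<z+1$. Consequently
$$x_l=x_{l+1}\iff l\not\equiv0,p\pmod n\iff y_l=y_{l+1}.\tag{6}$$

The region of $\Sigma\setminus(b\cup c)$ to the left of $e_l$ is a rectangle exactly when $x_l=x_{l+1}$. The region to its right is a rectangle exactly when $y_l=y_{l+1}$. By (6), an edge with a rectangle on one side has a rectangle on both sides.

If $n>2$, such an edge exists. Passing from rectangle to rectangle across edges, we find that a page of $c$ is a cyclic chain of rectangles. This is impossible, since pages have negative Euler characteristic.

Hence $n=2$ and $p=1$. The equalities above now say $y_{l+1}=f_2(x_l)$ for all $l$, that is, $y_l=f_1(x_{l+1})$. By Lemma 3.1(a), the components of $c$ that cross $b$ form some $c(\alpha,1)$. This is already a binding of $H$, so it equals $c$ by Lemma 3.2. ∎

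### The Goeritz group

It remains to show that every $\varphi\in\mathcal G$ fixes $b$. Put $b'=\varphi(b)$.

*Case 1: $k\ge2$.* No common binding crosses $b$. Indeed, (4) is impossible. Chain (5) would force $k=2$ and equality throughout, making all $2n$ labels equal, contrary to Lemma 2.4. So the orbit of $b$ consists of pairwise disjoint curves.

Suppose $b'\ne b$. Unless $F$ is the one-holed Klein bottle, Lemma 3.4 gives $i(\Psi^Nb',b')>0$ for large $N$, a contradiction.

For the one-holed Klein bottle, take an orienting arc $\alpha$, and let $a$ be the core of the complementary annulus. The lifts $a_1,a_2$ of $a$, together with $b$, form a pants decomposition of $\Sigma$. Neither $a_j$ is a binding, since both miss $m_\alpha$. So $b'$ crosses $a_1\cup a_2$. It then has infinite orbit under $L(\tau_a)=(\tau_{a_1}\tau_{a_2}^{-1})^{\pm1}\in\mathcal G$, again a contradiction.

*Case 2: $k=1$, and $F$ is not the one-holed Klein bottle.* By Proposition 5.1, $i(b,c)\le2$ for every common open binding $c$. The set of these bindings is $\mathcal G$-invariant, so also $i(b',c)\le2$ for all of them.

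Suppose $b'\ne b$. Take $c=b'$ if $F$ is orientable, and $c=c(\alpha,1)$ with $\alpha$ orienting otherwise. Every $\Psi^Nc$ is a common open binding. But $i(b',\Psi^Nc)\to\infty$ by Lemma 3.4, a contradiction.

*Case 3: $k=1$, and $F$ is the one-holed Klein bottle.* We first show that the orienting arc $\alpha$ is unique. The core $a$ of its complement is primitive in the rank-two free group $\Gamma$, and $[b]=\pm2[a]$ in $H_1(F;\mathbb Z)$. By Nielsen's theorem, a primitive element of this group is determined up to conjugacy by its homology class. So $a$ is unique. Then $\alpha$ is the unique essential arc with both ends on $b$ in the pair of pants obtained by cutting along $a$.

By Proposition 5.1, $\varphi$ therefore fixes $c=c(\alpha,1)$, whose base is a one-holed torus.

Let $K_1,K_2\subset H_1(\Sigma;\mathbb Z)$ be the rank-two summands spanned by the meridians of $H$ and $\tau_bH$. The curve $m_\alpha$ is nonseparating and has algebraic intersection number $0$ with $b$. So $[m_\alpha]$ is a primitive element of $K_1\cap K_2$. Since $[b]\notin K_1=K_1^\perp$, the twist $\tau_b$ does not preserve $K_1$. Hence $K_1\cap K_2=\mathbb Z[m_\alpha]$, and $\varphi_*[m_\alpha]=\pm[m_\alpha]$.

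Both $m_\alpha$ and $\varphi(m_\alpha)$ are meridians of $H$ crossing $c$ twice, so both are vertical for $c$. An essential arc in a one-holed torus is determined by its relative homology class up to sign. Thus $\varphi(m_\alpha)=m_\alpha$.

Finally, $b$ is obtained from $c$ by a half twist along $m_\alpha$ of a definite handedness. Since $\varphi$ preserves orientation, $\varphi(b)=b$. ∎

## 6. Proof of Theorem A, part 3

For $k=0$, the exterior of $b$ is the circle bundle over $F$ with orientable total space. A meridian of $b$ is a fibre, and the framing given by $\Sigma$ is that of the section $F$. The manifold $M$ for $k\ge1$ is obtained by $\pm1/k$ surgery in this framing. It is therefore Seifert fibred over the capped surface $\overline F$, with one cone point of order $k$, and
$$E:=\pi_1M=\Gamma\big/\big\langle\!\big\langle\,\gamma b^k\gamma^{-1}b^{-k\,w(\gamma)}:\gamma\in\Gamma\,\big\rangle\!\big\rangle ,$$
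where $w:\Gamma\to\{\pm1\}$ is the orientation character. By part 1, we may regard the isotopy subgroup $K$ as a subgroup of $\mathrm{MCG}(F)$.

Let $k\ge2$. An element of $K$ acts by an inner automorphism on $\Gamma/\langle\!\langle b^k\rangle\!\rangle$, which is a hyperbolic orbifold group. So one of its lifts acts by an inner automorphism on the group of an orientable cover of degree at most $2$. The mapping class group of an orientable hyperbolic orbifold injects into the outer automorphism group of its orbifold group [MH]. Hence this lift is trivial on a page, and the element is trivial by the proof of Lemma 3.3. Thus $K=1$.

Now let $k=1$ and $g\ge3$. Then $\pi=\pi_1\overline F$ is a hyperbolic surface group, and
$$1\to\langle b\rangle\cong\mathbb Z\to E\to\pi\to1$$
is exact. The manifold $M$ is Haken, so homotopic homeomorphisms are isotopic [W]. Thus $K$ is the kernel of $\mathrm{MCG}(F)\to\mathrm{Out}(E)$. It lies in the kernel $\Pi$ of $\mathrm{MCG}(F)\to\mathrm{Out}(\pi)$. By the Birman exact sequence, $\Pi\cong\pi$ is the point-pushing subgroup. (For orientable $F$, compare the description of mapping class groups of circle bundles in [CT].)

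The push along $\sigma$ induces conjugation by $\sigma$ on $\pi$ and sends $b$ to $b^{w(\sigma)}$. Conjugation by a lift of $\sigma$ to $E$ does the same. So, modulo inner automorphisms, $\Pi$ acts by automorphisms that are trivial on both $\langle b\rangle$ and $\pi$. Such automorphisms commute with each other. Hence $K\supset[\Pi,\Pi]\ne1$.

We show that $\Pi/K$ is infinite. As $g\ge3$, there is a basis $s_1,\dots,s_g$ of $\Gamma$ with $w(s_1)=w(s_2)=1$ and
$$b=s_1s_2s_1^{-1}s_2^{-1}\,W(s_3,\dots,s_g).$$
Put $v=s_1^{-1}b$, and define an endomorphism by
$$\theta(s_1)=s_1,\qquad\theta(s_2)=vs_2s_1,\qquad\theta(s_j)=vs_jv^{-1}\quad(j\ge3).$$
Substitution gives $\theta(v)=v$. So $\theta$ is onto, hence is an automorphism, and it fixes $b$. It therefore represents an element of $\mathrm{MCG}(F)$.

In $E$, the element $b$ commutes with $s_1$ and $s_2$. The automorphism $\gamma\mapsto v^{-1}\theta(\gamma)v$ of $E$ thus sends $s_2$ to $s_2b$ and fixes the other generators. In particular $\theta\in\Pi$.

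Since $\pi$ is centreless, an inner automorphism of $E$ that is trivial on $\pi$ is conjugation by a power of $b$, and so fixes $s_2$. Hence $\theta$ has infinite order in $\mathrm{Out}(E)$.

Thus $K$ is a nontrivial normal subgroup of infinite index in a closed hyperbolic surface group. Such a subgroup is free of infinite rank. ∎

## 7. Sharpness in Theorem B

**The bound $|\omega|>1$ is optimal.** Let $F$ be nonorientable with $g\ge4$ even, and consider $(H,\tau_bH)$. Choose an orienting arc $\alpha$ whose complement has two boundary circles. Then $c=c(\alpha,1)$ is a connected common open binding.

A neighbourhood of $b\cup m_\alpha$ is a four-holed sphere in which $b$ and $c(\alpha,r)$ have slopes $\infty$ and $r$. The Dehn twist about slope $1$, or its inverse, takes slope $0$ to slope $2$. Hence
$$\tau_bm_\alpha=\tau_c^{\pm1}m_\alpha .$$
So $m_\alpha$ and $\tau_c^{\pm1}m_\alpha$ are meridians of the two handlebodies, and each crosses $c$ twice.

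Now compute types with respect to $c$. By Lemma 3.1(a), $f_2(x)=f_1(x)\pm1$ for some $x$, so $|\omega(c)|=1$. Yet Lemma 3.4 shows that the $\mathcal G$-orbit of $c$ is infinite. Thus there are infinitely many common open bindings, and $\mathcal G_c$ has infinite index in $\mathcal G$.

**The index in part 3 can exceed $1$.** On the boundary of a ball, let $J$ and $J'$ be the curves of latitude $\frac12\sin2\vartheta$ and $-\frac12\sin2\vartheta$, where $\vartheta$ is the longitude. The rotation $R$ through $\pi/2$ exchanges them. Take small disks $\Delta_j=R^j\Delta_0$ about their four crossing points.

Let $s$ be a reflection of $\Delta_0$ that fixes $J\cap\Delta_0$ pointwise and reverses $J'\cap\Delta_0$. Glue $\Delta_0$ to $\Delta_2$ by $R^2s$, and glue $\Delta_1$ to $\Delta_3$ by the $R$-conjugate of this map. The result is a genus-two handlebody $H$ on which $R$ acts.

A disk spanning $J$ is glued in the pattern $xyxy^{-1}$ and becomes a one-holed Klein bottle. So $J$ gives a connected twisted binding $b$, and $J'$ gives the disjoint binding $b'=R(b)$. They are not isotopic, because the orientation characters of their bases are nontrivial on different handles.

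The Goeritz group of $(H,\tau_b^k\tau_{b'}^kH)$ contains $R$, which moves $b$. On the other hand, $\omega(b)\ge k-2$ by Lemma 2.1, and $k$ is arbitrary.
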